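\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}

\title{The gauge field of an Abelian Higgs model\\ in the Aharonov--Bohm gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

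\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the ultraviolet stability theorem of
Chandra and Chevyrev for the gauge field marginal of the 2D lattice Abelian Higgs
model with Villain action. The gauge is fixed by a single linear formula: the
integral of the gauge field along a segment is the sum of the plaquette fluxes,
each weighted by the angle under which its plaquette sees the segment. The fluxes
are sub-Gaussian, so the theorem reduces to an $L^2$ bound on these angles and
Kolmogorov's criterion. Neither a loop expansion nor a multiscale construction of
the gauge is needed. We also extend the theorem to the Wilson action.
\\[.4em]
{\small\textit{Keywords:} Abelian Higgs model, lattice gauge theory,
Aharonov--Bohm gauge, Gaussian domination, ultraviolet stability}\\
{\small\textit{MSC classification:} 81T13, 81T25, 60G60.}
\end{abstract}

\setcounter{tocdepth}{1}
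\tableofcontents

\section{Introduction}\label{sec:intro}

The Abelian Higgs model couples a $U(1)$ connection $A$ to a complex scalar field
$\Phi$. On the unit square, its formal density is $e^{-S}$ with
\[
S(A,\Phi)=\int_{[0,1]^2}|\dd A|^2+|\dd_A\Phi|^2+V(|\Phi|)\;.
\]
Since $S$ is constant on gauge orbits, one has to choose a gauge before asking
how regular $A$ is.

The two-dimensional model was constructed by Brydges--Fr\"ohlich--Seiler
\cite{BFS79,BFS80,BFS81} at the level of gauge-invariant fields, see also
\cite{Seiler82,King86}. For pure Yang--Mills theory, Chevyrev \cite{Che19} found
a gauge in which the connection is controlled in norms $|\cdot|_\beta$ that
measure its line integrals; for a recent approach through the Coulomb gauge, see
\cite{CKM26}. Chandra--Chevyrev \cite{CC24} bounded all moments of these norms in
the presence of an Abelian Higgs field. The joint law of the gauge and Higgs
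fields has since been studied in the Coulomb gauge, in the continuum by
Barashkov--Chandra--Chevyrev--Koller--Mohamed \cite{BCCKM26} and for a non-compact
lattice model by He \cite{He26}.

We consider the compact model of \cite{CC24}. On a lattice $\Lambda$ of mesh
$\eps=2^{-N}$, the gauge field $\g$ and the Higgs field have joint law
proportional to
\begin{equation}\label{eq:model}
\prod_{p}Q(g(\partial p))\,
\exp\Big(\langle\phi,\Delta_g\phi\rangle-\eps^2\sum_{x\in\mathring\Lambda}V(|\phi_x|)\Big)
\dd g\dd\phi\;,
\end{equation}
where $p$ runs over plaquettes and $Q$ is the Villain weight
\begin{equation}\label{eq:Villain}
Q(e^{\ii s})=\sum_{n\in\Z}e^{-(s+2\pi n)^2/(2\sigma^2)}\;,\qquad \sigma^2=\kappa\eps^2\;.
\end{equation}
The coupling constant $\kappa>0$ is fixed throughout.\footnote{The two
parametrisations of $U(1)$ that appear in \cite{CC24} correspond to $\kappa=1$
and $\kappa=4\pi^2$.} The potential $V\colon[0,\infty)\to\R$ may depend on $N$
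and is only required to satisfy
\begin{equation}\label{eq:V}
\int_0^\infty e^{\alpha s^2-V(s)}\dd s<\infty\quad\text{for all }\alpha>0\;.
\end{equation}
The remaining notation is explained in Section~\ref{sec:model}. Our purpose is
to give a simple proof of the following result, which is \cite[Thm.~1.1]{CC24}.

\begin{theorem}\label{thm:main}
For every $N\geq1$ there is a gauge transformation $\bu$, which is a measurable
function of $\g$, such that for all $\beta\in(0,1)$ and $q>0$
\[
\E\big[|\log\g^{\bu}|_\beta^q\big]\leq C_{\beta,q}\;.
\]
The constant $C_{\beta,q}$ is independent of $N$ and $V$.
\end{theorem}

The proof is completed in Section~\ref{sec:moments}. The argument in \cite{CC24},
which is the only earlier one we know of, starts from a loop expansion of the
Higgs integral. It then fixes an axial gauge down to a random scale, and
continues with a Landau-type gauge built by induction over the finer scales,
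verifying a smallness condition at each step. We replace this construction by
the formula
\begin{equation}\label{eq:idea}
A(\ell)=\frac1{2\pi}\sum_p X_p\,\theta_p(\ell)\;,
\end{equation}
where $X_p$ is the flux through $p$ and $\theta_p(\ell)$ is the angle subtended
by the segment $\ell$ at the centre of $p$. The form $A$ has the right curvature
because angles add up to winding numbers. Moreover, $A$ is \emph{linear} in $X$.
A sub-Gaussian bound on $X$ therefore applies directly to $A(\ell)$, and there is
no need for a pathwise estimate of the gauge field in terms of its curvature.
The sub-Gaussian bound itself follows from the Taylor series of the exponential
and one Gaussian integral.

Each ingredient has precedents. The form $\theta_p$ is the potential of an
Aharonov--Bohm flux tube \cite{AB59}; its lattice version can be found in
\cite[Sec.~2.2]{DS16}. That the Higgs integral is of positive type goes back to
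\cite[Sec.~4]{BFS79}, and the passage from positivity to a bound on the Laplace
transform is the classical method of Gaussian domination
\cite{FSS76,FP78,BFS79}. The real-valued fluxes $X$ and a sub-Gaussian bound for
them are in \cite[Sec.~4]{CC24}, and estimates of this kind are also used in
\cite{He26}. Section~\ref{sec:forms} is a two-parameter Kolmogorov argument of
the type used in \cite{Che19,CCHS22,CC24}, and we follow \cite{CC24} in using a
crude deterministic bound when the field is large. Our contribution is the
observation that, in the gauge \eqref{eq:idea}, these elementary facts are
enough. No result from the works above is used without proof.

\begin{remark}
It is asked in \cite[Rem.~1.2]{CC24} whether the results there extend to the
Wilson action. We show in Section~\ref{sec:Wilson} that Theorem~\ref{thm:main}
does. On the other hand, we do not recover the non-Abelian loop expansion or the
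deterministic gauge fixing theorem of \cite{CC24}, which are of independent
interest.
\end{remark}

\subsection{Notation}

We identify $\R^2$ with $\C$ and write $\ii=\sqrt{-1}$ and $\N=\{0,1,\ldots\}$.
The map $\log\colon U(1)\to[-\pi,\pi)$ is the inverse of $s\mapsto e^{\ii s}$.
Constants implicit in $\lesssim$ may depend on $\kappa$ and on the exponents
$\beta,\gamma,q$, but never on $N$ or $V$. For a random variable $Y$, we set
$\|Y\|_{L^q}=\E[|Y|^q]^{1/q}$.

\section{The model and the norms}\label{sec:model}

This section recalls the setting of \cite{CC24}.
Let $\Lambda=[0,1]^2\cap\eps\Z^2$ and $\mathring\Lambda=(0,1)^2\cap\eps\Z^2$.
The set $\cB$ of \emph{bonds} consists of the ordered pairs of nearest neighbours
in $\Lambda$, and $\mathring\cB$ of those with both ends in $\mathring\Lambda$.
\emph{Segments} and \emph{rectangles} are always non-degenerate and axis-parallel,
with vertices in $\Lambda$. Segments and the bonds in them are oriented in the
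positive direction, and the boundary $\partial r$ of a rectangle $r$ is oriented
anti-clockwise. We write $|\ell|$ for length and $|r|$ for area. The set $\Pl$ of
\emph{plaquettes} consists of the $\eps^{-2}$ squares of side $\eps$. On $\R^\Pl$
we use the Euclidean product $t\cdot f$, its norm $|t|$, and the discrete $L^2$
norm $\|t\|=\eps|t|$.

A \emph{gauge field} is a map $g\colon\cB\to U(1)$ with $g_{yx}=g_{xy}^{-1}$.
Gauge fields form a compact Abelian group $\cG$ with Haar measure $\dd g$.
The \emph{holonomy} $g(\partial p)$ is the product of $g$ along $\partial p$.
A \emph{gauge transformation} $u\colon\Lambda\to U(1)$ acts by
$g^u_{xy}=u_xg_{xy}u_y^{-1}$.

The Higgs field $\phi\in\C^{\mathring\Lambda}$ carries Lebesgue measure and has
Dirichlet boundary conditions, so the quadratic form of the covariant Laplacian is
\[
\langle\phi,\Delta_g\phi\rangle
=\sum_{(x,y)\in\mathring\cB}\bar\phi_xg_{xy}\phi_y-4\sum_{x\in\mathring\Lambda}|\phi_x|^2\;.
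\]
By \eqref{eq:model}, the law of $\g$ is then proportional to
$D(g)\prod_pQ(g(\partial p))\dd g$, where
\begin{equation}\label{eq:D}
D(g)=\int_{\C^{\mathring\Lambda}}
\exp\Big(\sum_{(x,y)\in\mathring\cB}\bar\phi_xg_{xy}\phi_y\Big)
\prod_{x\in\mathring\Lambda}\lambda(\dd\phi_x)\;,
\qquad
\lambda(\dd z)=e^{-4|z|^2-\eps^2V(|z|)}\dd z\;.
\end{equation}
The exponent is real, so $D>0$. The substitution $\phi_x\mapsto u_x\phi_x$ shows
that $D(g^u)=D(g)$.

A \emph{$1$-form} is a map $A\colon\cB\to\R$ with $A(y,x)=-A(x,y)$. We write
$A(\ell)$ and $A(\partial r)$ for the sum of $A$ along $\ell$ and $\partial r$.
For $\beta\in(0,1)$, the norm of \cite{Che19} is
\begin{equation}\label{eq:norm}
|A|_\beta=\sup_\ell\frac{|A(\ell)|}{|\ell|^\beta}
+\sup_{r,\ell,\bar\ell}\frac{|A(\ell)-A(\bar\ell)|}{|r|^{\beta/2}}\;,
\end{equation}
where the second supremum is over rectangles $r$ and pairs $\ell,\bar\ell$ of
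opposite sides of $r$. For $g\in\cG$, we denote by $\log g$ the $1$-form equal to
$\log g_b$ on positively oriented bonds $b$. Since $|(\log g)(\ell)|\leq\pi/\eps$
and both denominators in \eqref{eq:norm} are at least $\eps$,
\begin{equation}\label{eq:crude}
|\log g|_\beta\leq3\pi\eps^{-2}\quad\text{for all }g\in\cG\;.
\end{equation}

\section{Gauge fixing by flux tubes}\label{sec:gauge}

In this section we define the gauge and estimate its kernel. Nothing here is
random. Let $z_p$ be the centre of $p\in\Pl$, and define a $1$-form by
\[
\theta_p(x,y)=\operatorname{Im}\int_{[x,y]}\frac{\dd z}{z-z_p}\;.
\]
For a segment $\ell$, the number $\theta_p(\ell)\in(-\pi,\pi)$ is the signed angle
subtended by $\ell$ at $z_p$. We write $\theta(\ell)=(\theta_p(\ell))_p\in\R^\Pl$.
By Cauchy's formula, for every rectangle $r$,
\begin{equation}\label{eq:winding}
\theta_p(\partial r)=2\pi\,\mathbf{1}\{p\subset r\}\;.
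\end{equation}
To $f\in\R^\Pl$ we associate the $1$-form $Kf=\frac1{2\pi}\sum_pf_p\theta_p$. Then
\begin{equation}\label{eq:K}
(Kf)(\ell)=\frac1{2\pi}\,\theta(\ell)\cdot f\;,\qquad (Kf)(\partial p)=f_p\;.
\end{equation}

\begin{lemma}[Aharonov--Bohm gauge]\label{lem:gauge}
For $g\in\cG$, let $F(g)=(\log g(\partial p))_{p\in\Pl}$. There is a gauge
transformation $u=u[g]$, depending measurably on $g$, such that
$g^u=e^{\ii KF(g)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, all plaquette holonomies of $h=ge^{-\ii KF(g)}$ equal $1$. As the
square is simply connected, the product $u_x$ of $h$ along a lattice path from $0$
to $x$ does not depend on the path. It is measurable in $g$ and satisfies
$u_xh_{xy}u_y^{-1}=1$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:angles}
Let $\gamma\in(0,1)$. For every segment $\ell$, and every rectangle $r$ with
opposite sides $\ell,\bar\ell$,
\[
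\|\theta(\ell)\|\lesssim|\ell|^\gamma\;,\qquad
\|\theta(\ell)-\theta(\bar\ell)\|\lesssim|r|^{\gamma/2}\;.
\]
\end{lemma}

\begin{proof}
Let $x$ be an endpoint of $\ell$. If $|z_p-x|>|\ell|$, then
$|\theta_p(\ell)|\leq\arcsin(|\ell|/|z_p-x|)$. Hence, for all $p$,
\[
|\theta_p(\ell)|\leq\pi\min\Big\{1,\frac{|\ell|}{|z_p-x|}\Big\}
\leq\pi\frac{|\ell|^\gamma}{|z_p-x|^\gamma}\;.
\]
Every $z\in p$ satisfies $|z-z_p|\leq\eps/\sqrt2\leq|z_p-x|$, and thus
$|z-x|\leq2|z_p-x|$. Therefore
\[
\|\theta(\ell)\|^2\leq\pi^2(2|\ell|)^{2\gamma}\int_{[0,1]^2}\frac{\dd z}{|z-x|^{2\gamma}}
\lesssim|\ell|^{2\gamma}\;.
\]
For the second bound, let $s,\bar s$ be the other two sides of $r$. If
$|\ell|\leq|s|$, then $|\ell|\leq|r|^{1/2}$ and we apply the first bound to $\ell$
and $\bar\ell$. Otherwise $|s|\leq|r|^{1/2}$, and \eqref{eq:winding} gives
\[
\|\theta(\ell)-\theta(\bar\ell)\|\leq2\pi|r|^{1/2}+\|\theta(s)\|+\|\theta(\bar s)\|
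\lesssim|r|^{\gamma/2}\;.\qedhere
\]
\end{proof}

\section{Diamagnetic inequality for the fluxes}\label{sec:diamagnetic}

We now lift the holonomies of $\g$ to a real random vector $X$ and show that $X$
is sub-Gaussian. The Higgs field enters only through the next lemma.

\begin{lemma}\label{lem:positive}
There are summable coefficients $c_n\geq0$, indexed by $n\in\N^{\mathring\cB}$,
such that $D(g)=\sum_nc_n\prod_{b\in\mathring\cB}g_b^{n_b}$.
\end{lemma}

\begin{proof}
Expanding each factor $\exp(\bar\phi_xg_{xy}\phi_y)$ in \eqref{eq:D} gives the
formula with
\[
c_n=\prod_{b}\frac1{n_b!}\;\prod_{x}\int_\C\bar z^{\,j_x}z^{k_x}\lambda(\dd z)\;,
\qquad j_x=\sum_yn_{xy}\;,\quad k_x=\sum_yn_{yx}\;.
\]
Since $\lambda$ is rotation invariant, each integral vanishes if $j_x\neq k_x$,
and it is positive if $j_x=k_x$.

For absolute convergence, note that
$\sum_{(x,y)}|\phi_x||\phi_y|\leq4\sum_x|\phi_x|^2$, so it suffices that
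$\int_0^\infty se^{-\eps^2V(s)}\dd s<\infty$. This follows from \eqref{eq:V},
because $e^{-\eps^2V(s)}$ is at most $e^{-\eps^2s^2}$ if $V(s)\geq s^2$, and at
most $e^{s^2-V(s)}$ otherwise.
\end{proof}

Let $\nu$ be the centred Gaussian measure on $\R^\Pl$ with covariance
$\sigma^2\mathrm{Id}$, and let $X$ be a random vector with law proportional to
$D(e^{\ii Kf})\,\nu(\dd f)$.

\begin{lemma}\label{lem:lift}
The vectors $(\g(\partial p))_{p\in\Pl}$ and $(e^{\ii X_p})_{p\in\Pl}$ have the
same law.
\end{lemma}

\begin{proof}
The continuous homomorphism $g\mapsto(g(\partial p))_p$ from $\cG$ to $U(1)^\Pl$
sends $e^{\ii Kf}$ to $e^{\ii f}$. It is therefore onto, and so maps Haar measure
to Haar measure. By Lemma~\ref{lem:gauge} and gauge invariance,
$D(g)=\tilde D((g(\partial p))_p)$ for some function $\tilde D$. Hence
$(\g(\partial p))_p$ has density proportional to $\tilde D(w)\prod_pQ(w_p)$ on
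$U(1)^\Pl$. So does $e^{\ii X}$, since $D(e^{\ii Kf})=\tilde D(e^{\ii f})$ and, by
\eqref{eq:Villain}, the image of $\nu$ under $f\mapsto e^{\ii f}$ has density
proportional to $\prod_pQ(w_p)$.
\end{proof}

\begin{proposition}[Gaussian domination]\label{prop:domination}
For all $t\in\R^\Pl$, we have $\E e^{t\cdot X}\leq e^{\sigma^2|t|^2/2}$.
Consequently, for all $q\geq1$,
\begin{equation}\label{eq:moments}
\|t\cdot X\|_{L^q}\lesssim\|t\|\;.
\end{equation}
\end{proposition}

\begin{proof}
Since $K$ is linear, Lemma~\ref{lem:positive} gives
$D(e^{\ii Kf})=\sum_nc_ne^{\ii\xi_n\cdot f}$ for some $\xi_n\in\R^\Pl$.
Integrating term by term against $\nu$, we find
\[
\E e^{t\cdot X}=e^{\sigma^2|t|^2/2}\;
\frac{\sum_nc_ne^{-\sigma^2|\xi_n|^2/2}\,e^{\ii\sigma^2t\cdot\xi_n}}
{\sum_nc_ne^{-\sigma^2|\xi_n|^2/2}}\;,
\]
and the fraction has modulus at most $1$ because $c_n\geq0$. For $t\neq0$,
Chernoff's bound now gives $\P[|t\cdot X|\geq s\sigma|t|]\leq2e^{-s^2/2}$ for all
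$s\geq0$. This implies \eqref{eq:moments}, as $\sigma|t|=\sqrt\kappa\,\|t\|$.
\end{proof}

\section{Random lattice \texorpdfstring{$1$}{1}-forms}\label{sec:forms}

The last ingredient is Kolmogorov's criterion for the norm \eqref{eq:norm}.

\begin{lemma}\label{lem:Kolmogorov}
Let $0<\beta<\gamma<1$ and $q>2/(\gamma-\beta)$. Suppose that $A$ is a random
$1$-form such that, for all segments $\ell$ and all rectangles $r$ with opposite
sides $\ell,\bar\ell$,
\[
\|A(\ell)\|_{L^q}\leq L|\ell|^\gamma\;,\qquad
\|A(\ell)-A(\bar\ell)\|_{L^q}\leq L|r|^{\gamma/2}\;.
\]
Then $\E[|A|_\beta^q]\lesssim L^q$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to treat horizontal segments. For intervals
$I,J\subset[0,1]$ with endpoints in $\eps\Z$, put
\[
a(I,y)=A(I\times\{y\})\;,\qquad b(I,J)=a(I,\max J)-a(I,\min J)\;.
\]
Note that $a$ is additive in $I$, and $b$ is additive in $I$ and in $J$. Let $\cD$
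be the set of closed dyadic subintervals of $[0,1]$ of length at least $\eps$, and
define $M\geq0$ by
\[
M^q=\sum_{I,J\in\cD}\frac{|b(I,J)|^q}{(|I||J|)^{\beta q/2}}
+\sum_{\substack{I,J\in\cD\\|I|=|J|}}\frac{|a(I,\min J)|^q}{|I|^{\beta q}}\;.
\]
Every term has expectation at most $L^q(|I||J|)^{(\gamma-\beta)q/2}$, so
\[
\E M^q\leq2L^q\Big(\sum_{n\geq0}2^n\,2^{-n(\gamma-\beta)q/2}\Big)^2\lesssim L^q\;.
\]
An interval $I$ is tiled by the maximal elements $I_i$ of $\cD$ that it contains,
and at most two of these have any given length. Hence
$\sum_i|I_i|^\alpha\lesssim|I|^\alpha$ for $\alpha\in\{\beta/2,\beta\}$. Tiling
both $I$ and $J$, we obtain
\begin{equation}\label{eq:rect}
|b(I,J)|\lesssim M(|I||J|)^{\beta/2}\quad\text{for all }I,J\;.
\end{equation}
Next, given $I\in\cD$ and $y\in[0,1]\cap\eps\Z$, choose $J\in\cD$ with $y\in J$
and $|J|=|I|$. By \eqref{eq:rect},
\[
|a(I,y)|\leq|a(I,\min J)|+|b(I,[\min J,y])|\lesssim M|I|^\beta\;.
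\]
Tiling extends this bound to all $I$. Together with \eqref{eq:rect}, it shows that
the horizontal parts of both suprema in \eqref{eq:norm} are $\lesssim M$.
\end{proof}

\section{Moment bounds in the fixed gauge}\label{sec:moments}

We can now put the three previous sections together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\bu=u[\g]$ from Lemma~\ref{lem:gauge}; this choice does not involve $\beta$
or $q$. Fix $\beta\in(0,1)$ and let $A=KX$. By \eqref{eq:K}, \eqref{eq:moments}
and Lemma~\ref{lem:angles}, the hypotheses of Lemma~\ref{lem:Kolmogorov} hold with
$\gamma=(1+\beta)/2$ and $L\lesssim1$ for every large $q$. Therefore
\begin{equation}\label{eq:A}
\E[|A|_\beta^q]\lesssim1\quad\text{for all }q>0\;.
\end{equation}
By Lemmas~\ref{lem:gauge} and~\ref{lem:lift}, $\log\g^\bu$ has the same law as
\[
\tilde A=\log e^{\ii K\tilde X}\;,\qquad\text{where }\tilde X_p=\log e^{\ii X_p}\;.
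\]
Suppose that $2|A|_\beta<\eps^{-\beta}$. Then $|A(b)|<\frac12$ for every bond $b$,
and so $|X_p|=|A(\partial p)|<2$ for every plaquette $p$. Thus $\tilde X=X$ and
$\tilde A=\log e^{\ii A}=A$. In the opposite case,
$\eps^{-2}\leq(2|A|_\beta)^{2/\beta}$ and we apply \eqref{eq:crude}. In both cases
\[
|\tilde A|_\beta\leq|A|_\beta+3\pi(2|A|_\beta)^{2/\beta}\;,
\]
and the theorem follows from \eqref{eq:A}.
\end{proof}

\section{The Wilson action}\label{sec:Wilson}

This section is not needed for Theorem~\ref{thm:main}. It shows that the same
gauge works for an action with no Gaussian structure. The shift argument below is
in the spirit of \cite{FSS76}.

\begin{theorem}\label{thm:Wilson}
Theorem~\ref{thm:main} remains true if \eqref{eq:Villain} is replaced by
$Q(e^{\ii s})=\exp(\sigma^{-2}\cos s)$.
\end{theorem}

\begin{proof}
Section~\ref{sec:moments} uses $X$ only through Lemma~\ref{lem:lift} and
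\eqref{eq:moments}. We now take $X=F(\g)$, for which the former is trivial, and
prove the latter.

For $h\in\R^\Pl$, let $Z(h)=\int_\cG D(g)\prod_pQ(e^{-\ii h_p}g(\partial p))\dd g$.
The function $Q(w)=\exp((w+w^{-1})/(2\sigma^2))$ has summable non-negative Fourier
coefficients, and the Haar integral of a monomial in $g$ is $0$ or $1$. By
Lemma~\ref{lem:positive}, $Z$ thus has summable non-negative Fourier coefficients
as well. Hence $Z(h)\leq Z(0)$, that is,
\begin{equation}\label{eq:shift}
\E\exp\Big(\sigma^{-2}\sum_p\big(\cos(X_p-h_p)-\cos X_p\big)\Big)\leq1\;.
\end{equation}
Given $t\in\R^\Pl$, write $1+\ii\sigma^2t_p=R_pe^{\ii h_p}$ with
$1\leq R_p\leq1+\sigma^4t_p^2/2$. Then
\[
\cos X_p+\sigma^2t_p\sin X_p=R_p\cos(X_p-h_p)\leq\cos(X_p-h_p)+\sigma^4t_p^2/2\;,
\]
so \eqref{eq:shift} gives $\E\exp(\sum_pt_p\sin X_p)\leq e^{\sigma^2|t|^2/2}$. As
in Proposition~\ref{prop:domination}, it follows that
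\begin{equation}\label{eq:sine}
\Big\|\sum_pt_p\sin X_p\Big\|_{L^q}\lesssim\|t\|\;.
\end{equation}

It remains to remove the sine. Taking $h=\pi$ on one plaquette $p$ and $h=0$
elsewhere in \eqref{eq:shift}, we get $\P[\cos X_p\leq-\frac12]\leq e^{-1/\sigma^2}$
by Markov's inequality. Outside this event, $|X_p|\leq3|\sin X_p|$. By
\eqref{eq:sine}, we therefore have $\|X_p\|_{L^q}\lesssim\eps$ for all $q\geq1$.
Since $|s-\sin s|\leq s^2$ on $[-\pi,\pi]$ and there are $\eps^{-2}$ plaquettes,
\[
\Big\|\sum_pt_p(X_p-\sin X_p)\Big\|_{L^q}\lesssim\eps^2\sum_p|t_p|\leq\eps|t|=\|t\|\;.
\]
Adding this to \eqref{eq:sine} proves \eqref{eq:moments}.
\end{proof}

\end{document}
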